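# SHARP LAWS OF LARGE NUMBERS FOR EPIDEMIC MODELS WITH COUNTABLY MANY TYPES

Claude

*Autonomous unpublished manuscript*

For models that classify $N$ hosts by parasite load, Barbour and Luczak bounded the $\ell_1$-error in the law of large numbers by $N^{-1/2}\log^{3/2}N$, and later, under high moment conditions, by $N^{-1/2}\log^{1/2}N$. We find the exact order of the error, model by model, assuming only first moments. It is always $o(N^{-1/2}\log^{1/2}N)$, no better bound holds in general, and we characterize when it is $O(N^{-1/2})$. We also allow infection rates proportional to the parasite density, and obtain the rate $N^{-1/2}$ for Kretzschmar's model.

*AMS subject classifications.* 92D30, 60J27, 60B12.

*Key words and phrases.* Epidemic models, infinitely many types, optimal rate of convergence, maximal inequality.

**1. Introduction.** In the host–parasite models of Barbour and Kafetzaki (1993), Kretzschmar (1993) and Luchsinger (2001), the type of a host is the number of parasites that it carries. There are thus infinitely many types, and the transition rates are unbounded. We ask how far the proportions of the types, in a population of initial size $N$, stray from the solution of the corresponding differential equations during a fixed time interval.

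With finitely many types, the answer is of order $N^{-1/2}$; see Kurtz (1971). For infinitely many types, Eibeck and Wagner (2003) proved general limit theorems without rates. Barbour and Luczak (2008), henceforth [BL], obtained an $\ell_1$-error of order $N^{-1/2}\log^{3/2}N$, off an event of probability $O(N^{-1/2})$. They assumed first moments, polynomially growing rates, and a Lipschitz condition that excludes Kretzschmar's model.

Barbour and Luczak (2012a) then reached the order $N^{-1/2}\log^{1/2}N$, off an event of probability $O(N^{-1}\log N)$, in a weighted norm and for a wider class of models. Under further conditions, their diffusion approximation (2012b) gives the order $N^{-1/2}$ in probability. Both papers need high moments. For instance, when the norm weights hosts by their load and the rates per host grow linearly, a power weight in Assumption 4.2 of the former calls for more than seven moments.

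In this paper, we determine the order of the error for the models of [BL]. Theorem 3.1 gives matching upper and lower bounds on its expectation, in terms of an explicit deterministic quantity $\psi_N$, together with exponential tail bounds. It uses only the assumptions of [BL], and dispenses with their growth conditions (2.4) and (2.5). The optimal general rate, and a necessary and sufficient condition for the rate $N^{-1/2}$, follow in Corollary 3.2. Theorem 3.3 removes the restrictive Lipschitz condition as well, with bounds that now hold in probability. It also gives the optimal rate in the load-weighted norm under a moment of any order $r>1$; this rate is $N^{-1/2}$ as soon as $r>3$. We do not treat transitions that change several hosts at once, which the two 2012 papers allow.

The comparison with a system of independent hosts, and the coupling that effects it, are taken from [BL]. The quantity $\psi_N$ is an analogue of the known order of the $\ell_1$-error of an i.i.d. sample; see Berend and Kontorovich (2012). The main new step is a maximal inequality, Theorem 4.4, which shows that taking the supremum over time costs only an additive $O(N^{-1/2})$. It combines standard chaining with the observation that the first moment condition already limits how often a host can jump. The model is set out in Section 2 and the results are stated in Section 3. They are proved in Sections 4 and 5, and Section 6 contains applications and counterexamples.

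**2. The model and its assumptions.** Let $X_N$ be a Markov jump process on the finitely supported sequences of nonnegative integers, where $X_N^i(t)$ counts the hosts with $i\ge0$ parasites. The initial state is deterministic and contains $N$ hosts. With $e(i)$ the $i$th coordinate vector, the transitions are

$$
\begin{aligned}
\xi&\to\xi+e(l)-e(i)&&\text{at rate }\xi^i\{\bar\alpha_{il}+\alpha_{il}(N^{-1}\xi)\},\quad l\ne i;\\
\xi&\to\xi+e(i)&&\text{at rate }N\beta_i(N^{-1}\xi);\\
\xi&\to\xi-e(i)&&\text{at rate }\xi^i\{\bar\delta_i+\delta_i(N^{-1}\xi)\},
\end{aligned}
$$

all the coefficients being nonnegative. Put $\bar\alpha_{ii}:=-\sum_{l\ne i}\bar\alpha_{il}-\bar\delta_i$, assumed finite. Dead hosts occupy a state $\Delta$, at which all functions of the type, and also $e(\cdot)$, are set to zero.

Write $v(i):=i+1$ and $\|x\|_{[r]}:=\sum_iv(i)^r|x^i|$. The cases $r=0$ and $r=1$ give the norms $\|\cdot\|_1$ and $\|\cdot\|_{11}$ of the spaces $\ell_1$ and $\ell_{11}$. Collect the state-dependent rates into the array $\gamma(x):=(\alpha_{il}(x),\beta_i(x),\delta_i(x))$. For a real array $g=(\alpha_{il},\beta_i,\delta_i)$ and $a\in\{0,1\}$, define

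$$
|g|_a:=\sup_i\Big\{\sum_{l\ne i}\Big(1+\frac{v(l)^a}{v(i)^a}\Big)|\alpha_{il}|+|\delta_i|\Big\}+\sum_iv(i)^a|\beta_i| ,
$$

so that $|g|_0\le2|g|_1$. Our conditions involve a constant $w\ge0$ and a positive nondecreasing function $L$, and are to hold for all $i$ and all nonnegative $x,y\in\ell_{11}$:

(A) $\ \sum_{l\ge0}\bar\alpha_{il}v(l)\le wv(i)$;

(B) $\ |\gamma(0)|_1\le L(0)$ and $|\gamma(x)-\gamma(y)|_1\le L(\|x\|_{11}\vee\|y\|_{11})\,\|x-y\|_{11}$;

(C) $\ |\gamma(x)-\gamma(y)|_0\le L(\|x\|_{11}\wedge\|y\|_{11})\,\|x-y\|_1$.

Conditions (A) and (B) are assumed throughout, and (C) only where stated. For $x$ with negative coordinates, we set $\gamma(x):=\gamma(x_+)$.

By (A), the chain $W$ with rates $\bar\alpha_{il}$ and death rates $\bar\delta_i$ is nonexplosive. Its transition matrix $P(t)=(p_{ij}(t))_{i,j\ge0}$ satisfies $\sum_jp_{ij}(t)v(j)\le e^{wt}v(i)$, which is condition (2.3) of [BL]. Conversely, that condition gives (A), by Fatou's lemma as $t\downarrow0$. Conditions (2.7)–(2.14) of [BL] imply (B) and (C). Thus every model considered there satisfies (A)–(C).

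REMARK. Under (C), we have $|\gamma(x)|_0\le L(0)(2+\|x\|_1)$. The number of hosts is therefore dominated by a linear birth process, and the state-dependent rates per host are bounded while this number is bounded. As $W$ is nonexplosive, so is $X_N$. Without (C), explosion is possible, and all errors are then taken to be infinite.

**3. The deterministic limit.** Let $B(x)$ be the matrix with entries $\alpha_{il}(x)$ off the diagonal and $-\sum_{l\ne i}\alpha_{il}(x)-\delta_i(x)$ on it, and put $F(x):=xB(x)+\beta(x)$. As in [BL], we read the drift equation $dx/dt=x\bar\alpha+F(x)$ in its mild form,

$$
x(t)=x(0)P(t)+\int_0^tF(x(s))P(t-s)\,ds. \tag{3.1}
$$

The semigroup $P$ is strongly continuous on $\ell_{11}$, because its norm is at most $e^{wt}$ and

$$\|e(i)P(t)-e(i)\|_{11}\le v(i)\{e^{wt}+1-2p_{ii}(t)\}\to0\qquad\text{as }t\downarrow0.$$

Moreover,

$$
\|F(x)-F(y)\|_{[a]}\le|\gamma(x)|_a\|x-y\|_{[a]}+(1+\|y\|_{[a]})\,|\gamma(x)-\gamma(y)|_a, \tag{3.2}
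$$

so that $F$ is Lipschitz on bounded subsets of $\ell_{11}$. These two properties imply that (3.1) has a unique $\ell_{11}$-continuous solution on a maximal interval $[0,t_{\max})$, whose norm is unbounded if $t_{\max}<\infty$ [Pazy (1983), Chapter 6, Theorem 1.4].

Let $x_N$ be the solution starting from $N^{-1}X_N(0)$. We assume throughout that $\|x_N(0)-x_0\|_{11}\to0$ for some $x_0\in\ell_{11}$, write $x$ for the solution starting from $x_0$, and fix $T>0$ within its interval of existence. Suprema over $t$ are taken over $[0,T]$.

By Gronwall's inequality, $x_N$ exists on $[0,T]$ for all large $N$, and $\sup_t\|x_N(t)-x(t)\|_{11}\to0$. We consider only such $N\ge2$, and fix $M\ge1$ with $\sup_t\|x_N(t)\|_{11}\le M$. Since $x([0,T])$ is compact in $\ell_{11}$,

$$
\eta(J):=\limsup_{N\to\infty}\ \sup_t\sum_{j:\,v(j)>J}v(j)|x_N^j(t)|\to0\qquad\text{as }J\to\infty. \tag{3.3}
$$

Let $\widetilde X_N$ start from $X_N(0)$ and have the rates of $X_N$, with $\gamma(x_N(t))$ in place of $\gamma(N^{-1}\xi)$. Its hosts move independently, according to a chain $\widetilde W$ on $\mathbb Z_+\cup\{\Delta\}$. We denote the rates of this chain by $q_{il}(t)$, its generator by $Q_t$, and its transition probabilities from time $0$ by $\tilde p^N_{ij}(t)$. Define

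$$
u_N^j(t):=x_N^j(t)-\sum_ix_N^i(0)\,\tilde p^N_{ij}(t)^2,\qquad h_N(s):=s\wedge\sqrt{s/N},\qquad \psi_N:=\sup_t\sum_jh_N(u_N^j(t)).
$$

We shall see that $Nu_N^j(t)$ is the variance of $\widetilde X_N^j(t)$. The error to be estimated is

$$
\mathcal E_N:=\sup_t\|N^{-1}X_N(t)-x_N(t)\|_1 .
$$

THEOREM 3.1. *Suppose that (A)–(C) hold. There is a constant $K$, depending only on $T$, $M$, $w$ and $L$, such that*

$$
K^{-1}\psi_N\le\mathbf E\,\mathcal E_N\le K(\psi_N+N^{-1/2}),
$$

*and such that, for all $y\ge1$,*

$$
\mathbf P\big[\mathcal E_N>K\big(\psi_N+\sqrt{y/N}+y/N\big)\big]\le2e^{-y}.
$$

Let $u^j(t)$ be defined like $u_N^j(t)$, with $x$ in place of $x_N$ throughout. It vanishes identically only if, in the limit, no host moves or arrives.

COROLLARY 3.2. *Suppose that (A)–(C) hold.*

(i) *If $u$ is not identically zero, then $\mathbf E\,\mathcal E_N\asymp\psi_N$.*

(ii) *We have $\mathbf E\,\mathcal E_N=o(\sqrt{\log N/N})$. For each $p\ge1$, there is a $K_p$ such that $\mathbf P[\mathcal E_N>K_p\sqrt{\log N/N}]\le2N^{-p}$.*

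(iii) *If $\sup_{N,t}\|x_N(t)\|_{[r]}<\infty$ for some $r>1$, then $\mathbf E\,\mathcal E_N=O(N^{-1/2})$.*

(iv) *If $\|x_N(0)-x_0\|_1=O(N^{-1/2})$, then*

$$
\mathbf E\sup_t\|N^{-1}X_N(t)-x(t)\|_1=O(N^{-1/2})\quad\Longleftrightarrow\quad\sup_t\sum_j\sqrt{u^j(t)}<\infty .
$$

The hypothesis of (iv) can be met for every probability vector $x_0\in\ell_{11}$, by rounding $Nx_0^j$ down for $j\ge1$.

To state the result without (C), set

$$
Y(t):=\widetilde X_N(t)-Nx_N(t),\qquad\Psi_N^{[a]}:=\sup_t\mathbf E\|Y(t)\|_{[a]},\qquad D_N:=\int_0^T|\gamma(N^{-1}\widetilde X_N(t))-\gamma(x_N(t))|_1\,dt .
$$

These quantities involve only the independent system. For $r\ge1$, consider the moment condition

(M$_r$) there is a $c_r$ such that $\|x_N(0)\|_{[r]}\le c_r$, $\|\beta(x_N(t))\|_{[r]}\le c_r$ and $Q_tv^r\le c_rv^r$, for all $N$ and $t\le T$.

Condition (M$_1$) follows from (A) and (B). Finally, let

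$$
\varepsilon_N(r):=\begin{cases}N^{-(r-1)/(r+1)},&1<r<3,\\ \sqrt{\log N/N},&r=3,\\ N^{-1/2},&r>3.\end{cases}
$$

THEOREM 3.3. *Suppose only that (A) and (B) hold.*

(i) *$\mathcal E_N\to0$ in probability.*

(ii) *If $D_N=O_P(\theta_N)$, where $0<\theta_N\to0$, then*

$$\mathcal E_N=N^{-1}\Psi_N^{[0]}+O_P(N^{-1/2}+\theta_N).$$

*Here $\psi_N/2\le N^{-1}\Psi_N^{[0]}\le2\psi_N$.*

(iii) *If (M$_r$) holds for some $r>1$, then $\sup_t\|N^{-1}X_N(t)-x_N(t)\|_{11}=O_P(\varepsilon_N(r))$.*

Section 6.3 shows that the rates in Corollary 3.2(ii) and Theorem 3.3(iii) are best possible. It also shows that uniform convergence in $\ell_{11}$ can fail when $r=1$.

**4. The system of independent hosts.** In this section and the next, $C$ denotes constants that depend only on $T$, $M$, $w$ and $L$, and on $r$ and $c_r$ when (M$_r$) is assumed.

The *history* of a host is its path $\omega$ on $[0,T]$, set equal to $\Delta$ before arrival and after death. Then $\widetilde X_N(t)=\sum_{\omega\in\Pi}e(\omega(t))$, where $\Pi$ consists of $N$ independent histories together with an independent Poisson process of immigrant histories. The expected size of $\Pi$ is at most $CN$, and, for any real function $g$,

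$$
\operatorname{Var}\sum_{\omega\in\Pi}g(\omega)\le\mathbf E\sum_{\omega\in\Pi}g(\omega)^2. \tag{4.1}
$$

Write $v^*(\omega):=\sup_tv(\omega(t))$.

LEMMA 4.1. *We have $\mathbf E\widetilde X_N(t)=Nx_N(t)$, and $\mathbf P[\sup_t\|\widetilde X_N(t)\|_{11}>RN]\le C/R$ for all $R>0$. Under (M$_r$), also*

$$
\|x_N(t)\|_{[r]}\le C,\qquad\mathbf E\,\#\{\omega\in\Pi:v^*(\omega)\ge J\}\le CNJ^{-r}.
$$

PROOF. Apply Dynkin's formula, stopping on exit from finite sets. Under (M$_r$), it shows that $\widetilde W$ is nonexplosive and that $e^{-c_rt}v(\widetilde W(t))^r$ is a supermartingale. The sum of $v^r$ over the states in which the hosts enter the system has mean at most $c_r(1+T)N$. Hence $\mathbf E\|\widetilde X_N(t)\|_{[r]}\le CN$, and the bound involving $v^*$ follows from the maximal inequality for nonnegative supermartingales. The same inequality, applied to $e^{-c_1t}\|\widetilde X_N(t)\|_{11}+c_1N(T-t)$, gives the probability bound.

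It remains to identify $y(t):=N^{-1}\mathbf E\widetilde X_N(t)$. Fix $j$ and $t$, and let $f_s(i):=p_{ij}(t-s)$. The backward equation for $W$ gives $(\partial_s+Q_s)f_s=B(x_N(s))f_s$. Both $f_s$ and the right-hand side are bounded. Applying Dynkin's formula to each host and summing, we obtain

$$
y(t)=x_N(0)P(t)+\int_0^t\{y(s)B(x_N(s))+\beta(x_N(s))\}P(t-s)\,ds .
$$

The function $x_N$ solves the same linear equation, and the $B(x_N(s))$ are uniformly bounded operators on $\ell_1$. Gronwall's inequality gives $y=x_N$. □

In particular, $x_N$ and $x$ are nonnegative. We can now estimate $Y$ at fixed times.

LEMMA 4.2. *For all $j$ and $t$,*

$$
\tfrac12h_N(u_N^j(t))\le N^{-1}\mathbf E|Y^j(t)|\le2h_N(u_N^j(t)). \tag{4.2}
$$

*Furthermore:*

(a) *$\psi_N=o(\sqrt{\log N/N})$, and $\psi_N=O(N^{-1/2})$ if $\sup_{N,t}\|x_N(t)\|_{[r]}<\infty$ for some $r>1$;*

(b) *$\Psi_N^{[1]}=o(N)$, and $\Psi_N^{[1]}\le CN\varepsilon_N(r)$ under (M$_r$) with $r>1$.*

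PROOF. The variable $\widetilde X_N^j(t)$ is a sum of independent indicators and a Poisson variable. By Lemma 4.1, its variance is $\sigma^2=Nu_N^j(t)$. The mean absolute deviation of each summand is at most twice its variance, so $\mathbf E|Y^j(t)|\le\sigma\wedge2\sigma^2$. The fourth cumulant of each summand is at most its variance, so $\mathbf EY^j(t)^4\le3\sigma^4+\sigma^2$. Hölder's inequality then gives

$$\mathbf E|Y^j(t)|\ge\sigma^2(3\sigma^2+1)^{-1/2}\ge\tfrac12(\sigma\wedge\sigma^2),$$

proving (4.2).

For $z\ge0$ and $r\ge a$, the Cauchy–Schwarz inequality yields

$$
\sum_jv(j)^ah_N(z^j)\le\Big(N^{-1}\|z\|_{[r]}\sum_{1\le n\le J}n^{2a-r}\Big)^{1/2}+J^{a-r}\|z\|_{[r]} . \tag{4.3}
$$

Since $u_N\le x_N$, the choice $J=N^{1/(r+1)}$ gives the second assertions of (a) and (b).

For the first assertions, fix $J_0$. The coordinates with $v(j)\le J_0$ contribute $O(N^{-1/2})$ to $\psi_N$ and to $N^{-1}\Psi_N^{[1]}$. To the remaining coordinates apply (4.3) with $a=0$, $r=1$ and $J=\sqrt N$, or the bound $h_N(s)\le s$, respectively. This gives

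$$\limsup\psi_N\sqrt{N/\log N}\le\sqrt{\eta(J_0)},\qquad\limsup N^{-1}\Psi_N^{[1]}\le2\eta(J_0).$$

Now use (3.3). □

The next lemma takes the place of any growth condition on the rates. It is a relative of Doob's upcrossing inequality.

LEMMA 4.3. *For each $j\ge0$, the expected number of transitions of $\widetilde X_N$ during $[0,T]$ in which a host enters or leaves state $j$ is at most $CN$, uniformly in $j$.*

PROOF. Let $\phi(i):=v(i)\wedge v(j)$. For $i<j$, we have $Q_t\phi(i)\le Q_tv(i)\le c_1v(i)$, and for $i>j$ we have $Q_t\phi(i)\le0$. At $j$ itself,

$$
d:=-Q_t\phi(j)=\sum_{l:\,v(l)<v(j)}q_{jl}(t)\{v(j)-v(l)\},
$$

where the sum includes $l=\Delta$. Every jump changes $v$ by at least $1$. The rate of downward jumps from $j$, including death, is therefore at most $d$. The rate of upward jumps is at most $Q_tv(j)+d\le c_1v(j)+d$. Hence the total rate $q_j(t)$ of leaving $j$ satisfies

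$$
q_j(t)\,\mathbf 1\{i=j\}\le2\{c_1v(i)-Q_t\phi(i)\}\qquad\text{for all }i .
$$

Consider a host that enters the system in state $i$ at time $s$. By Dynkin's formula for $\phi\ge0$, localization and monotone convergence, its expected number of departures from $j$ is at most

$$
2\Big\{\phi(i)+c_1\int_s^T\mathbf Ev(\widetilde W(t))\,dt\Big\}\le2e^{c_1T}v(i).
$$

Summing over the hosts gives $CN$. The number of arrivals in $j$, including immigration, exceeds the number of departures by at most $\widetilde X_N^j(T)$. □

We come to the main result of the section. Write $S_N^{[a]}:=\sup_t\|Y(t)\|_{[a]}$.

THEOREM 4.4. *We have*

$$
\Psi_N^{[0]}\le\mathbf ES_N^{[0]}\le\Psi_N^{[0]}+C\sqrt N .
$$

*Under (M$_r$) with $r>1$, we also have $\mathbf ES_N^{[1]}\le CN\varepsilon_N(r)$.*

PROOF. The lower bound is immediate. For the upper bounds, take either $(a,r)=(0,1)$, or $a=1$ and $r>1$. Let $J\le N$ be a power of $2$. For $0\le k<\log_2J$, let $Y_k$ be the restriction of $Y$ to the block $I_k:=\{j:2^k\le v(j)<2^{k+1}\}$, which has $2^k$ elements.

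*Step 1: grids in time.* Fix $k$, and let $\Lambda(t)$ be the expected number of transitions up to time $t$ in which a host enters or leaves a state of $I_k$. By Lemma 4.3, $\Lambda(T)\le C2^kN$. The function $\Lambda$ is continuous, because a transition at any given time has probability zero.

The grid of level $\ell$ consists of the first times at which $\Lambda$ takes the values $p2^{-\ell}\Lambda(T)$, $0\le p\le2^\ell$. These grids are nested. Let $\pi_\ell t$ be the last point of the level $\ell$ grid in $[0,t]$. The level sets of $\pi_\ell$ are called cells, and $\Lambda$ increases by at most $m_\ell:=C2^{k-\ell}N$ on each of them.

*Step 2: oscillation within cells.* Let $s<t$ lie in one cell of level $\ell$. A host contributes to $Y_k(t)-Y_k(s)$ only if it makes a transition counted by $\Lambda$ during $(s,t]$, and the expected number of such hosts is at most $m_\ell$. By (4.1), the variances of the coordinates of $Y_k(t)-Y_k(s)$ add up to at most $2m_\ell$. Hence

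$$\mathbf E\|Y_k(t)-Y_k(s)\|_1\le(2^{k+1}m_\ell)^{1/2}.$$

Lemma A.1 applies to this norm, with $c=2$ and $m=m_\ell$. The pair $(\pi_\ell t,\pi_{\ell+1}t)$ takes at most $2^{\ell+1}+1$ values, and so

$$
\mathbf E\sup_t\|Y_k(\pi_{\ell+1}t)-Y_k(\pi_\ell t)\|_1\le C\big\{\sqrt{m_\ell(2^k+\ell+1)}+\ell+1\big\}. \tag{4.4}
$$

We stop at level $\ell_1:=6k+\lceil\log_2N\rceil\le C\log N$, where $m_{\ell_1}\le C$. Within a cell of this level, $\|Y_k(t)-Y_k(\pi_{\ell_1}t)\|_1\le2H+2\mathbf EH$, where $H$ is the number of hosts that make a counted transition in the cell. By Lemma A.1, the maximum of $H$ over the cells has mean at most $C\log N$. Adding (4.4) over $6k\le\ell<\ell_1$, we find that

$$
\Omega_k:=\sup_t\|Y_k(t)-Y_k(\pi_{6k}t)\|_1\quad\text{satisfies}\quad\mathbf E\Omega_k\le C\{2^{-2k}\sqrt N+\log^2N\}. \tag{4.5}
$$

*Step 3: the coarse grid.* Let $G_k$ be the maximum of $\big|\|Y_k(s)\|_{[a]}-\mathbf E\|Y_k(s)\|_{[a]}\big|$ over the at most $2^{6k}+1$ grid points $s$ of level $6k$. By Lemma 4.1, the expected number of hosts in $I_k$ at any time is at most $CN2^{-kr}$. Lemma A.1, with $c=2^{(k+1)a}$, therefore gives

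$$
\mathbf EG_k\le C2^{ka}\big\{\sqrt{N2^{-kr}(k+1)}+k+1\big\}. \tag{4.6}
$$

For every $t\in[0,T]$, we now have

$$
\|Y_k(t)\|_{[a]}\le\mathbf E\|Y_k(t)\|_{[a]}+G_k+2^{(k+1)a}(\Omega_k+\mathbf E\Omega_k). \tag{4.7}
$$

The first terms on the right add up over $k$ to at most $\Psi_N^{[a]}$, and the other terms do not depend on $t$.

*Step 4: large loads.* Let $\Gamma$ be the sum of $v^*(\omega)^a$ over the $\omega\in\Pi$ with $v^*(\omega)\ge J$. The coordinates with $v(j)\ge J$ contribute at most $\Gamma+\mathbf E\Gamma$ to $\|Y(t)\|_{[a]}$, for every $t$. Since $r>a$, Lemma 4.1 gives $\mathbf E\Gamma\le CNJ^{a-r}$.

Combining this with (4.5)–(4.7), we obtain

$$
\mathbf ES_N^{[a]}\le\Psi_N^{[a]}+C\Big\{\sqrt N\sum_{k<\log_2J}2^{k(a-r/2)}\sqrt{k+1}+\sqrt N+J^a\log^3N+NJ^{a-r}\Big\}.
$$

Choose $J\asymp N^{1/(r+1)}$. If $(a,r)=(0,1)$, every term in the braces is $O(\sqrt N)$. If $a=1$, the first term is $O(\sqrt N)$ for $r>2$, and $O(N^{3/(2r+2)}\log^{3/2}N)$ for $r\le2$. The last two terms are $O(N^{2/(r+1)})$. All are thus $O(N\varepsilon_N(r))$, and Lemma 4.2(b) completes the proof. □

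Adding one history to $\Pi$ changes $S_N^{[0]}$ by at most $1$. Lemma A.1 therefore also shows that, for either choice of sign and all $y>0$,

$$
\mathbf P\big[\pm(S_N^{[0]}-\mathbf ES_N^{[0]})>C\sqrt{Ny}+y\big]\le e^{-y}. \tag{4.8}
$$

**5. The interacting system.** We use the coupling of [BL, Section 5]. Initially, each host of $X_N$ is paired with a host of $\widetilde X_N$ in the same state, and pairs make their state-independent transitions together.

Suppose that a state-dependent transition has rate $\rho$ for one member of a pair and $\tilde\rho$ for the other. Both members make it at rate $\rho\wedge\tilde\rho$. At rate $|\rho-\tilde\rho|$, only the member with the larger rate makes it, and the pair is dissolved for good. Immigration is coupled in the same way, and creates either a new pair or a single unpaired host. Unpaired hosts follow the rates of their own process.

Write $X_N=Z_1+Z_2$ and $\widetilde X_N=Z_1+Z_3$, where $Z_1$ counts the pairs. Let $V(t)$ be the number of *mismatches*, that is, of dissolutions and unpaired immigrations, up to time $t$. Then

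$$
\|X_N(t)-\widetilde X_N(t)\|_1\le2V(t), \tag{5.1}
$$

and the intensity of $V$ is at most

$$
(\|Z_1(t)\|_1+N)\,|\gamma(N^{-1}X_N(t))-\gamma(x_N(t))|_0 . \tag{5.2}
$$

LEMMA 5.1. *Let $H$ be a counting process with $H(0)=0$. Suppose that its intensity is at most $\kappa(H+z)$ before a stopping time $\sigma\le T$, where $\kappa,z>0$. Then*

$$\mathbf P[H(\sigma)+z\ge2e^{2\kappa T}z]\le e^{-z}.$$

PROOF. Put $\vartheta(t):=e^{-2\kappa t}$, so that $\vartheta'+\kappa(e^\vartheta-1)\le0$. Then $\exp\{\vartheta(t)(H(t)+z)\}$, stopped at $\sigma$, is a supermartingale with initial value $e^z$. Apply Markov's inequality at level $e^{2z}$. □

PROOF OF THEOREM 3.1. Let $\tau:=\inf\{t:\|X_N(t)-Nx_N(t)\|_1>N\}$. Before $\tau$, we have $\|Z_1\|_1\le(M+1)N$. By (5.2) and (C), the intensity of $V$ is then at most

$$
K_1\|X_N(t)-Nx_N(t)\|_1,\qquad K_1:=(M+2)L(M). \tag{5.3}
$$

For the upper bounds, we show that

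$$
\mathbf P[N\mathcal E_N>Cz]\le\mathbf P[S_N^{[0]}>z]+e^{-z}\qquad\text{for all }z>0. \tag{5.4}
$$

Put $K_2:=4e^{4K_1T}$, and suppose first that $z\le N/K_2$. Let $\sigma:=T\wedge\tau\wedge\inf\{t:\|Y(t)\|_1>z\}$. By (5.1) and (5.3), the intensity of $V$ before $\sigma$ is at most $2K_1(V+z)$. Lemma 5.1 shows that $2V(\sigma)+z<K_2z$, except with probability $e^{-z}$. If also $S_N^{[0]}\le z$, then $\sigma=T\wedge\tau$, and

$$\|X_N(t)-Nx_N(t)\|_1<K_2z\le N\qquad\text{on }[0,\sigma].$$

By right continuity, this forces $\tau>T$, so that $N\mathcal E_N\le K_2z$.

If instead $z>N/K_2$, let $H$ count the immigrants to $X_N$. Its intensity is at most $L(0)(3N+H)\le C(H+z)$, by the remark in Section 2. Since $N\mathcal E_N\le H(T)+(M+1)N$, Lemma 5.1 again gives (5.4).

By (4.2), Theorem 4.4 and (4.8), for $y\ge1$ we have $\mathbf P[S_N^{[0]}>z]\le e^{-y}$ with $z=C(N\psi_N+\sqrt{Ny})+y$. Substituting into (5.4) proves the tail bound. The upper bound on $\mathbf E\,\mathcal E_N$ follows by integration.

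For the lower bound, (5.3) implies that $\mathbf EV(T\wedge\tau)\le K_1TN\,\mathbf E\,\mathcal E_N$. Each coordinate of $Y(t)$ has mean zero, so $\mathbf E\|Y(t)\|_1=2\mathbf E\|Y(t)_-\|_1$, where $Y(t)_-$ is the negative part. On $\{\tau>T\}$, we have $\|Y(t)_-\|_1\le N\mathcal E_N+2V(T)$. On $\{\tau\le T\}$, we have $\mathcal E_N\ge1$, and hence

$$\|Y(t)_-\|_1\le N\|x_N(t)\|_1\le MN\mathcal E_N.$$

Together with (4.2), this gives

$$
\tfrac12\psi_N\le N^{-1}\Psi_N^{[0]}\le2(M+2K_1T)\,\mathbf E\,\mathcal E_N.\qquad\square
$$

PROOF OF COROLLARY 3.2. Parts (ii) and (iii) follow from Theorem 3.1 and Lemma 4.2(a), taking $y=p\log N$ for the probability bound.

For the other parts, put $b_N:=\|x_N(0)-x_0\|_1$. By (3.1), (3.2), (C) and Gronwall's inequality, $\sup_t\|x_N(t)-x(t)\|_1\le Cb_N$. Let $\tilde p_{ij}$ be the transition probabilities of a host whose rates are evaluated along $x$. Coupling two single hosts as above gives

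$$
\sum_j|\tilde p_{ij}^N(t)-\tilde p_{ij}(t)|\le2\int_0^T|\gamma(x_N(s))-\gamma(x(s))|_0\,ds\le Cb_N ,
$$

uniformly in $i$. Hence $\sup_t\|u_N(t)-u(t)\|_1\le Cb_N\to0$. If some $u^j(t)$ is positive, then $\liminf\sqrt N\psi_N>0$, proving (i).

Now let $b_N=O(N^{-1/2})$. Replacing $x_N$ by $x$ changes the error by $O(N^{-1/2})$, and, since $h_N$ is $1$-Lipschitz,

$$\psi_N=\sup_t\sum_jh_N(u^j(t))+O(N^{-1/2}).$$

As $\sqrt Nh_N(s)$ increases to $\sqrt s$, part (iv) follows from Theorem 3.1 by monotone convergence. □

Without (C), counting the mismatches is no longer enough, and we weight the unpaired hosts by their loads.

LEMMA 5.2. *If $D_N=O_P(\theta_N)$, where $0<\theta_N\to0$, then*

$$\sup_t\|X_N(t)-\widetilde X_N(t)\|_{11}=O_P(N\theta_N).$$

PROOF. Let $U:=\|Z_2\|_{11}+\|Z_3\|_{11}$, which dominates $\|X_N-\widetilde X_N\|_{11}$. Write $d(t)$ for the integrand in $D_N$. Fix $R,y\ge1$, and take $N$ so large that $y\theta_N\le1$. Let $\sigma$ be the minimum of $T$ and the first time at which

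$$
\|\widetilde X_N(t)\|_{11}>RN,\qquad\int_0^td(s)\,ds>R\theta_N\qquad\text{or}\qquad U(t)>yN\theta_N .
$$

Before $\sigma$, the coupled process stays in a finite set, so it cannot explode, and $\|X_N\|_{11}\le(R+1)N$.

A mismatched move from $i$ to $l$ increases $U$ by $v(i)+v(l)$. A mismatched death or immigration in state $i$ increases it by $v(i)$. By (B) and the triangle inequality, the contribution of the mismatches to the drift of $U$ is thus at most

$$
(\|Z_1\|_{11}+N)\,|\gamma(N^{-1}X_N)-\gamma(x_N)|_1\le(R+1)\{L(R+1)U+Nd(t)\}.
$$

The moves of the unpaired hosts contribute at most $\{w+|\gamma(N^{-1}X_N)|_1+|\gamma(x_N)|_1\}U$. The whole drift is therefore at most $C_RU+(R+1)Nd(t)$, where $C_R$ does not depend on $N$ or $y$. Dynkin's formula for $e^{-C_Rt}U(t)$ yields

$$\mathbf EU(\sigma)\le e^{C_RT}R(R+1)N\theta_N.$$

By Markov's inequality and Lemma 4.1, the probability that $X_N$ explodes by time $T$, or that $\sup_tU(t)>yN\theta_N$, is at most

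$$
C/R+\mathbf P[D_N>R\theta_N]+e^{C_RT}R(R+1)/y .
$$

This is made small by choosing first $R$ and then $y$. □

PROOF OF THEOREM 3.3. Lemma 5.2, Theorem 4.4, (4.8) and (4.2) give (ii).

On the event $\{\sup_t\|\widetilde X_N(t)\|_{11}\le RN\}$, condition (B) implies that

$$D_N\le L(R\vee M)N^{-1}\int_0^T\|Y(t)\|_{11}\,dt.$$

In view of Lemma 4.1, we may therefore always take $\theta_N=N^{-1}(\Psi_N^{[1]}+1)$, which tends to zero by Lemma 4.2(b). Part (i) now follows from (ii) and Lemma 4.2(a). Under (M$_r$) with $r>1$, this $\theta_N$ is $O(\varepsilon_N(r))$, and (iii) follows from Lemma 5.2 and Theorem 4.4. □

**6. Examples.** We first revisit the models treated in [BL, Section 6], and then show that the rates cannot be improved.

6.1. *Luchsinger's models.* In these models, the state-independent transitions only reduce loads or kill hosts. Infection occurs at the rates $\alpha_{0l}(x)=\lambda\sum_ix^if_{il}$ in the nonlinear model, and $\beta_l(x)=\lambda\sum_ix^if_{il}$ in the linear one. Here $(f_{il},\,l\ge0)$ is the $i$-fold convolution of an offspring distribution with finite mean. The assumptions of [BL] hold, and so Theorem 3.1 applies.

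Suppose that the offspring distribution has a finite moment of some order $r>1$, and that $\|x_N(0)\|_{[r]}$ is bounded. By Minkowski's inequality, the matrix $G:=(\lambda f_{il})$ is a bounded operator for $\|\cdot\|_{[r]}$, as well as for $\|\cdot\|_1$. The semigroup $P(t)$ is a contraction in both norms, and $F(x_N)\le x_NG$ coordinatewise. Iterate this inequality in (3.1). The remainder tends to zero in $\ell_1$, and we obtain $\|x_N(t)\|_{[r]}\le e^{Ct}\|x_N(0)\|_{[r]}$. Hence $\mathbf E\,\mathcal E_N=O(N^{-1/2})$, by Corollary 3.2(iii).

6.2. *Kretzschmar's model.* The nonzero rates are

$$
\bar\alpha_{i,i-1}=i\mu,\qquad\bar\delta_i=\kappa+i\nu,\qquad\beta_0(x)=b\sum_i\zeta^ix^i,\qquad\alpha_{i,i+1}(x)=\lambda\,\frac{\sum_jjx^j}{c+\sum_jx^j},
$$

where $0\le\zeta\le1$ and, as in [BL], $c>0$. The parameter $\nu$ is the host mortality induced by each parasite. Condition (A) holds with $w=0$. For nonnegative $x$ and $y$, with $z:=y-x$,

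$$
|\gamma(y)-\gamma(x)|_1\le\frac{3\lambda}c\Big|\sum_jjz^j\Big|+\frac{3\lambda\|x\|_{11}}{c^2}\Big|\sum_jz^j\Big|+b\Big|\sum_j\zeta^jz^j\Big| . \tag{6.1}
$$

Thus (B) holds, although (C) fails. Condition (M$_r$) holds whenever $\|x_N(0)\|_{[r]}$ is bounded.

PROPOSITION 6.1. *If $\nu>0$, then $\mathcal E_N=O_P(N^{-1/2})$, with no moment assumption beyond $\|x_N(0)-x_0\|_{11}\to0$. If $\nu=0$, the same is true provided that $\|x_N(0)\|_{[2]}$ is bounded.*

PROOF. Constants may now depend on the parameters of the model. Let $m(t):=\|x_N(t)\|_{[2]}$. By (6.1) and (4.1),

$$\mathbf ED_N\le CN^{-1/2}\int_0^T\sqrt{m(t)}\,dt.$$

If $\nu=0$, then $m$ is bounded by Lemma 4.1, and the result follows from Theorem 3.3(ii) and Lemma 4.2(a).

Let $\nu>0$. Then $Q_tv(i)\le C-\nu i\,v(i)$, and Dynkin's formula, summed over the hosts, gives $\int_0^Tm(t)\,dt\le C$. Hence $D_N=O_P(N^{-1/2})$.

It remains to bound $\psi_N$. Since $Q_tv^2\le Cv^2$, we have $m(t)\le C(m(s)+1)$ for $s\le t$. Averaging over $s\in[0,t]$ gives $m(t)\le C/t$. Next, a host in state $i$ jumps at rate at most $Cv(i)$, so the expected number of transitions by time $t$ is at most $CNt$. Applying (4.1) to the coordinates of $\widetilde X_N(t)-\widetilde X_N(0)$ gives $\sum_ju_N^j(t)\le Ct$. Splitting the sum at $v(j)=1/t$, and using the Cauchy–Schwarz inequality, we obtain

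$$
\sum_j\sqrt{u_N^j(t)}\le(t^{-1}\,Ct)^{1/2}+\Big(m(t)\sum_{n>1/t}n^{-2}\Big)^{1/2}\le C .
$$

Thus $\psi_N\le CN^{-1/2}$, and Theorem 3.3(ii) applies. □

6.3. *Optimality of the rates.* All the models in this subsection satisfy every assumption of [BL]. First let $\bar\delta_i=1$ for all $i$, with no other transitions. Then $X_N=\widetilde X_N$ has independent binomial coordinates, and $u_N^j(t)=e^{-t}(1-e^{-t})x_N^j(0)$. In each of the following examples, the hosts not otherwise assigned start in state $0$.

*Corollary 3.2(ii) is best possible.* Let $0<\epsilon_N\to0$. For $n\ge3$, define a probability vector $z_n$ by $z_n^j:=v(j)^{-2}/\log n$ for $1\le j\le n^{1/4}$, with the remaining mass at $0$. The norms $\|z_n\|_{11}$ are bounded. Choose an increasing sequence $N_k$ with $\epsilon_{N_k}\le2^{-k}$ and $\log N_k\ge4^k$, and put

$$x_0:=\sum_{k\ge1}2^{-k}z_{N_k},\qquad X_N^j(0):=\lfloor Nx_0^j\rfloor\quad(j\ge1).$$

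Then $\|x_N(0)-x_0\|_{11}\to0$, by dominated convergence. For $N=N_k$ with $k$ large, we have $x_N^j(0)\ge2^{-k-1}z_N^j\ge1/N$ for $1\le j\le N^{1/4}$. Hence, for some $c'>0$,

$$\psi_N\ge c'2^{-k/2}\sqrt{\log N/N}.$$

By Theorem 3.1 and (4.8), $\mathcal E_N/(\epsilon_N\sqrt{\log N/N})\to\infty$ in probability along this subsequence.

*Theorem 3.3(iii) is best possible.* In each of the following cases, (M$_r$) holds and $x_N(0)\to e(0)$ in $\ell_{11}$.

- For $1<r<3$, put one host in each state $j\in[J,2J)$, where $J=\lfloor N^{1/(r+1)}\rfloor$. Each of these coordinates has $|Y^j(T)|\ge e^{-T}\wedge(1-e^{-T})$. The error in $\ell_{11}$ is therefore at least of order $J^2/N\asymp\varepsilon_N(r)$.
- For $r=3$, take $X_N^j(0)=\lfloor Nv(j)^{-4}/\log N\rfloor$ for $1\le j\le N^{1/5}$. By (4.2), $\|Y(T)\|_{11}$ has mean of order $\sqrt{N\log N}$, while its variance is $O(N)$.
- For $r>3$, start all the hosts in state $0$, and use the central limit theorem.

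*Theorem 3.3(iii) has no analogue for $r=1$.* Now take $\bar\alpha_{i,2i+1}=\bar\delta_i=i+1$, with no other transitions, and start all the hosts in state $0$. At each jump, a host is equally likely to die or to double its value of $v$. Condition (A) holds with $w=0$, so $\|x_N(t)\|_{11}\le1$.

A host reaches $v=2^k$ with probability $2^{-k}$, and the conditional mean of the time that this takes is less than $1$. It thus does so by time $2$ with probability at least $2^{-k-1}$. Choosing $4N\le2^k<8N$, we find that, for every $N$,

$$
\mathbf P\Big[\sup_{t\le2}\|N^{-1}X_N(t)-x_N(t)\|_{11}\ge3\Big]\ge1-e^{-1/16}.
$$

## APPENDIX

We prove here the concentration bound used in Section 4, by the martingale method of Yurinskii (1974).

LEMMA A.1. *Let $\Pi$ be the superposition of finitely many independent random points and an independent Poisson process of finite mean. Let $Z=f(\Pi)$, where adding a point $\omega$ to any finite configuration changes $f$ by at most $c\mathbf 1_{\mathcal A}(\omega)$, and suppose that $\mathbf E\Pi(\mathcal A)\le m$. Then, for either sign and all $y>0$,*

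$$
\mathbf P\big[\pm(Z-\mathbf EZ)>c(\sqrt{2my}+y)\big]\le e^{-y}.
$$

*If $Z_1,\dots,Z_n$ are such variables, with the same $c$ and $m$, then, for an absolute constant $C$,*

$$
\mathbf E\max_i|Z_i-\mathbf EZ_i|\le Cc\big\{\sqrt{m\log2n}+\log2n\big\}.
$$

PROOF. Split the Poisson process into $p$ independent, identically distributed pieces. Then $\Pi=\sum_h\Pi_h$, where the $\Pi_h$ are independent, and each is a single point or one of the pieces. Let $(\mathcal F_h)$ be the filtration that they generate, and put

$$g_h:=\mathbf E[f(\Pi)-f(\Pi-\Pi_h)\mid\mathcal F_h].$$

Then $|g_h|\le c\Pi_h(\mathcal A)$, and, by independence, the martingale differences of $Z$ are $d_h=g_h-\mathbf E[g_h\mid\mathcal F_{h-1}]$. With $\chi(s):=e^s-1-s$, the inequality $\log s\le s-1$ gives

$$
\log\mathbf E[e^{\theta d_h}\mid\mathcal F_{h-1}]\le\mathbf E[\chi(\theta g_h)\mid\mathcal F_{h-1}]\le\mathbf E\chi(c|\theta|\Pi_h(\mathcal A)).
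$$

As $p\to\infty$, the sum of the right-hand sides tends to $\chi(c|\theta|)\,\mathbf E\Pi(\mathcal A)$. Hence

$$\log\mathbf Ee^{\theta(Z-\mathbf EZ)}\le m\chi(c|\theta|)\qquad\text{for all real }\theta.$$

This is Bennett's bound on the moment generating function, and the tail estimate is its usual Bernstein form. The last assertion follows by a union bound and integration. □
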